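\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{questions}[theorem]{Questions}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{Spec}
\newcommand{\step}[1]{\medskip\noindent\fbox{Step~#1.}~}

\begin{document}

\title[Infinitely many super level domains]{Infinitely many super level domains: every closed manifold, and almost every eigenvalue of a torus}
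\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Eigenfunction, Level set, Extended Courant property.}
\subjclass[2020]{58J50, 35P20.}

\begin{abstract}
We study Laplace eigenfunctions $u$ for which some set $\{u>c\}$ has infinitely many connected components. B\'erard, Charron and Helffer found metrics on $\T^2$ and $\Ss^2$ with such an eigenfunction. Buhovsky, Logunov and Sodin found a metric on $\T^2$ with a sparse sequence of them. In the first part, we show that these eigenfunctions can fill almost all of the spectrum. For metrics $C^\infty$-close to the flat one, they make up a proportion arbitrarily close to $1$ of an orthonormal eigenbasis on $\T^d$, $d\ge2$, and they occur for a density one set of eigenvalues if $d\ge4$. In the second part, we show that on every closed manifold of dimension at least $2$, the smooth metrics with an infinite sequence of such eigenfunctions are dense in the $C^{1,\gamma}$ topology, for all $\gamma<1$. On surfaces, this holds within each conformal class.
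\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension $d\ge2$. We are interested in the real solutions of
\begin{equation}
-\Delta_g u=\lambda u .
\end{equation}
The eigenvalues, repeated according to multiplicity, are written $0=\lambda_1<\lambda_2\le\cdots$. The number $N(\lambda)$ of those not exceeding $\lambda$ is of order $\lambda^{d/2}$.

By Courant's theorem \cite{CH}, an eigenfunction associated with $\lambda_k$ has at most $k$ nodal domains. The \emph{Extended Courant property} asks for the same bound for linear combinations of the first $k$ eigenfunctions. It is false in general, see \cite{Arn,BCH}. It can already fail, in the worst possible way, for the combination $u-c$ of an eigenfunction and a constant.

\begin{definition}\label{D-wild}
A continuous function $u:M\to\R$ is \emph{wild} if there exist $c>0$ and infinitely many pairwise disjoint compact sets $K_j\subset M$ such that $|u|<c$ on $\partial K_j$ and $\max_{K_j}u>c$.
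\end{definition}

Each $K_j$ then contains a connected component of $\{u>c\}$, a connected component of $\{u=c\}$, and a local maximum of $u$. In particular, $u-c$ has infinitely many nodal domains.

B\'erard, Charron and Helffer \cite{BCH} constructed metrics with an eigenfunction having infinitely many super level domains, on $\T^2$ ($C^\infty$-close to the flat metric) and on $\Ss^2$ ($C^0$-close to the round metric). Buhovsky, Logunov and Sodin \cite{BLS} constructed a Liouville metric on $\T^2$ with an infinite sequence of such eigenfunctions. Their sequence has $O(\lambda^{1/2})$ terms below $\lambda$, hence density zero. Both papers rely on a global separation of variables. Arbitrarily large \emph{finite} numbers of critical points are obtained in \cite{EPS,Zha} for the first nonconstant eigenfunction, and in \cite[Theorem~1.2]{XYZ} along a sequence of eigenfunctions on $\T^2$. On the other hand, for a generic metric all nonconstant eigenfunctions are Morse functions \cite{Uhl,ADLT}, so none is wild.

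\begin{questions}\label{Q}
These results leave two problems open.
\begin{enumerate}
\item For a fixed metric, how large a part of the spectrum can carry wild eigenfunctions?
\item On which manifolds, and near which metrics, can there be an infinite sequence of wild eigenfunctions?
\end{enumerate}
\end{questions}

Sections~\ref{S-T2} and \ref{S-T4} deal with the first question. We give explicit Liouville metrics on $\T^2$ with an orthonormal eigenbasis in which the proportion of wild functions is as close to $1$ as we wish (Theorem~\ref{T-T2}). On $\T^d$, $d\ge4$, we reach the proportion $1$: all but $O(\lambda^{(d-1)/2})$ of the $N(\lambda)$ eigenvalues up to $\lambda$ have a wild eigenfunction (Theorem~\ref{T-T4}). All these metrics can be taken $C^\infty$-close to the flat metric.

Section~\ref{S-M} deals with the second question. Every smooth metric, on every closed manifold of dimension $d\ge2$, is a limit in $C^{1,\gamma}$, for any $\gamma<1$, of smooth metrics with an infinite sequence of wild eigenfunctions. If $d=2$, one can stay in the conformal class (Theorem~\ref{T-M}). No symmetry is assumed. As far as we know, the existence of such a sequence is new even on $\Ss^2$. Section~\ref{S-fin} says what remains open.

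\section{Counterexamples on $\T^2$}\label{S-T2}

\subsection{Result and general approach}

We write $\T^d=(\R/2\pi\Z)^d$. An \emph{eigenbasis} is a choice of a basis in each real eigenspace. Its \emph{defect} $E(\lambda)$ is the number of its elements which have eigenvalue at most $\lambda$ and are not wild.

\begin{theorem}\label{T-T2}
There exists $q\in C^\infty(\T^1)$, with $-1<q\le0$, such that the following holds. Let $n\ge4$ be a power of $2$, and let $0<\varepsilon\le1$. Then the metric
\[
g=Q(x)\,(dx^2+dy^2),\qquad Q(x)=1+\varepsilon\, q(nx),
\]
on $\T^2$ has an orthonormal eigenbasis with defect
\[
E(\lambda)\le \frac2n\,N(\lambda)+O(\lambda^{1/2}).
\]
\end{theorem}

The examples of \cite{BCH,BLS} have the form $F(x)\cos(my)$ with $F$ real. This forces $\lambda Q=m^2$ at the point where the oscillations accumulate, a relation which has to be arranged for each eigenvalue separately. We use instead functions $\re\big(G(x)e^{imy}\big)$ with $G$ complex, as Jakobson and Nadirashvili \cite{JN} did in order to obtain few critical points. Only $|G|$ has to oscillate, and for this the inequality $\lambda Q>m^2$ is enough. As in \cite{BLS}, a short period of $Q$ makes all the solutions of the separated equation periodic.

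\subsection{Oscillation points}\label{SS-osc}

We call $a\in\R$ an \emph{oscillation point} of a smooth function $Q$ if there is a strictly decreasing sequence $x_j\to a$ such that the numbers
\[
I_j=\int_a^{x_j}(x_j-t)\big(Q(t)-Q(a)\big)\,dt,\qquad
I_j^*=\int_a^{x_j}(x_j-t)\big|Q(t)-Q(a)\big|\,dt
\]
satisfy $(-1)^jI_j\ge\frac12 I_j^*>0$ for all large $j$. The next lemma is a complex version of an observation in \cite{BLS}, attributed there to F.~Nazarov, which corresponds to $\kappa=0$.

\begin{lemma}\label{L-osc}
Let $a$ be an oscillation point of $Q$. Let $\mu>0$ and $\kappa>0$ satisfy $\kappa^2=\mu Q(a)-m^2$. Let $G$ solve, near $a$,
\begin{equation}\label{E-G}
G''+(\mu Q-m^2)\,G=0,\qquad G(a)=1,\quad G'(a)=i\kappa .
\end{equation}
Then, for $j$ large, $|G(x_j)|>1$ if $j$ is odd, and $|G(x_j)|<1$ if $j$ is even.
\end{lemma}

\begin{proof}
Variation of constants gives
\[
G(x)=e^{i\kappa(x-a)}-\mu\int_a^x\frac{\sin\kappa(x-t)}{\kappa}\,\big(Q(t)-Q(a)\big)\,G(t)\,dt .
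\]
As $x\to a$, we have $e^{-i\kappa(x-a)}\kappa^{-1}\sin(\kappa(x-t))\,G(t)=(x-t)(1+o(1))$, uniformly for $a\le t\le x$. Hence $e^{-i\kappa(x_j-a)}G(x_j)=1-\mu I_j+o(I_j^*)$. Since $I_j$ is real and tends to $0$, we get $|G(x_j)|=1-\mu I_j+o(I_j^*)$.
\end{proof}

We now define $q$. Fix a smooth function $\beta\not\equiv0$, supported in $(1,2)$, with $0\le\beta\le1$. Put
\begin{equation}\label{E-omega}
\omega(t)=\sum_{j\ge1}(-1)^j e^{-j^2}\beta(2^jt).
\end{equation}
This function is smooth and supported in $[0,1]$, and $|\omega|\le e^{-1}$. It has $0$ as an oscillation point, with $x_j=2^{1-j}$. Indeed, the $j$-th term contributes $(-1)^j4^{-j}e^{-j^2}\int(2-t)\beta(t)\,dt$ to $I_j$, the earlier terms contribute nothing, and the later terms contribute $O(4^{-j}e^{-(j+1)^2})$ to $I_j$ and $I_j^*$.

Fix a smooth function $\chi$, supported in $(-2,2)$, with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Let $q$ be the even $2\pi$-periodic function given on $[0,\pi]$ by
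\begin{equation}\label{E-q}
q(x)=\sum_{k\ge1}e^{-k^2}\,(\omega-\chi)\big(10^{k+1}(x-10^{-k})\big).
\end{equation}
The terms have disjoint supports, $q$ is smooth, and $-1<q\le0=q(0)$. Each $10^{-k}$ is an oscillation point of $q$. Thus $q$ has oscillation points arbitrarily close to a point where it attains its maximum.

\subsection{Proof of Theorem~\ref{T-T2}}

The space $L^2(\T^2,g)$ is spanned by the eigenfunctions depending only on $x$, and by the eigenfunctions $\re\big(F(x)e^{imy}\big)$, where $m\ge1$ and $F$ is a complex solution of
\begin{equation}\label{E-bloch}
F''+(\lambda Q-m^2)F=0,\qquad F\big(x+\tfrac{2\pi}n\big)=e^{i\theta}F(x),
\end{equation}
with $\theta=2\pi l/n$ and $l\in\Z/n\Z$. Different values of $l$ give orthogonal functions in $L^2(\T^1,Q\,dx)$.

\step{1}
Let $m\ge1$ and $0<l<n/2$. Let $(\lambda,F)$ solve \eqref{E-bloch}, with $F$ of norm $1$. Then $\overline F$ solves \eqref{E-bloch} for $-l$, and it is orthogonal to $F$. So $F$ and $\overline F$ span the solutions of the differential equation, and all these solutions are $2\pi$-periodic.

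Since $F$ is not constant and $Q\le1$, the identity
\[
\int\big(|F'|^2+m^2|F|^2\big)=\lambda\int Q|F|^2
\]
gives $\lambda>m^2$. Hence $Q$ has an oscillation point $a$ with $\lambda Q(a)>m^2$. Let $G=AF+B\overline F$ be the solution of \eqref{E-G} with $\mu=\lambda$. For fixed $x$, the values of $\re(Ge^{imy})$ fill the interval $[-|G(x)|,|G(x)|]$. By Lemma~\ref{L-osc}, this eigenfunction is wild, with $c=1$ and
\[
K_j=[x_{j+1},x_{j-1}]\times\T^1,\qquad j\equiv1 \bmod 4,\quad j\text{ large}.
\]

\step{2}
The order of the root of unity $e^{i\theta}$ is a power of $2$, and it is at least $4$. So $e^{ip\theta}=i$ for some integer $p$. Put
\[
\widetilde G(x)=\overline{G(x+2\pi p/n)}=i\,\overline B\,F(x)-i\,\overline A\;\overline{F(x)}.
\]
Then $\int G\,\overline{\widetilde G}\,Q\,dx=-iAB+iAB=0$, and $|\widetilde G|$ is a translate of $|G|$. The real and imaginary parts of $Ge^{imy}$ and $\widetilde Ge^{imy}$ are therefore four mutually orthogonal wild eigenfunctions. They span the same space as the real and imaginary parts of $Fe^{imy}$ and $\overline Fe^{imy}$. After normalization, we obtain an orthonormal eigenbasis whose elements are wild, except possibly those with $m=0$ or $l\in\{0,n/2\}$.

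\step{3}
Let $N_{m,l}(\lambda)$ be the counting function of \eqref{E-bloch}. By Floquet theory \cite[Chapter~2]{Eas}, the $k$-th eigenvalue for one value of $\theta$ is at most the $(k+1)$-th eigenvalue for any other value. Hence $|N_{m,l}-N_{m,l'}|\le1$, and
\[
N_{m,0}(\lambda)+N_{m,n/2}(\lambda)\le\frac2n\sum_{l}N_{m,l}(\lambda)+2 .
\]
Only the indices $m\le\lambda^{1/2}$ contribute, and $m=0$ accounts for $O(\lambda^{1/2})$ eigenvalues. Summing over $m$ proves the theorem. \qed

\begin{remark}[Products]\label{R-prod}
Let $u$ be wild on $M$, and let $v$ be an eigenfunction of a closed manifold $X$, with its sign chosen so that $\max v=\max|v|$. The sets $K_j\times X$ show that $u\otimes v$ is wild. The defect of a product eigenbasis is thus at most $\sum_\nu E(\lambda-\nu)$, where $\nu\le\lambda$ runs over the eigenvalues of $X$. In particular, Theorem~\ref{T-T2} extends to $\T^2\times X$, for instance to $\T^d$, with remainder $O(\lambda^{(d-1)/2})$ in dimension $d$.
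\end{remark}

\section{Counterexamples on $\T^d$, $d\ge4$}\label{S-T4}

\subsection{Result and general approach}

\begin{theorem}\label{T-T4}
Let $d\ge4$. Every $C^\infty$-neighbourhood of the standard flat metric on $\T^d$ contains a metric which has an eigenbasis with defect $E(\lambda)=O(\lambda^{(d-1)/2})$. In particular, the set of labels $k$ such that $\lambda_k$ has a wild eigenfunction has density one.
\end{theorem}

We do not claim that this basis is orthogonal inside each eigenspace. By Remark~\ref{R-prod}, it is enough to treat $d=4$.

In Section~\ref{S-T2}, a fixed proportion of the spectrum was lost because two independent solutions were not available. Here the second solution comes from a \emph{different} separated equation, which has the same spectrum as the first one and agrees with it near $x=0$.

\subsection{The metric}

Let $0<\varepsilon\le1$ and $Q=1+\varepsilon q$, with $q$ as in \eqref{E-q}. Let $b$ be the $2\pi$-periodic function equal to $1+\varepsilon\beta$ on $[0,2\pi]$. Put $\check b(x)=b(-x)$ and $\rho=Q/(b\check b)$. The function $\rho$ is even, and $b=\check b=1$ on $[-1,1]$. For an irrational number $\alpha$, consider on $\T^4$ the metric
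\begin{equation}\label{E-g4}
g=\rho(x)\,dx^2+Q(x)\,(dy+\alpha\,dx)^2+\frac{dz_1^2}{b(x)}+\frac{dz_2^2}{\check b(x)} .
\end{equation}
It tends to the standard metric in $C^\infty$ as $\varepsilon,\alpha\to0$. Its volume density is $\rho$. A complete system of complex eigenfunctions is given by
\[
F(x)\,e^{im(y+\alpha x)}\,e^{i(l_1z_1+l_2z_2)},\qquad (m,l_1,l_2)\in\Z^3,
\]
where
\begin{gather}
F''=\rho\,(V-\lambda)F,\qquad V=\frac{m^2}{Q}+l_1^2\,b+l_2^2\,\check b,\label{E-ode4}\\
F(x+2\pi)=e^{-2\pi im\alpha}F(x).\label{E-bc4}
\end{gather}
Suppose that $m\ne0$. The multiplier in \eqref{E-bc4} is then not real, so $F$ and $\overline F$ are independent solutions of \eqref{E-ode4}. Therefore $F$ does not vanish, and we normalize it by $F(0)=1$. Since $V\ge m^2+l_1^2+l_2^2$ and $F$ is not constant, an integration by parts gives
\begin{equation}\label{E-mu}
\mu:=\lambda-l_1^2-l_2^2>m^2 .
\end{equation}

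\begin{lemma}\label{L-alpha}
Fix $\varepsilon$. For all $\alpha$ outside a countable set, every normalized solution of \eqref{E-ode4}--\eqref{E-bc4} with $m\ge1$ and $l_1>l_2\ge1$ satisfies $\re F'(0)\neq0$.
\end{lemma}

\begin{proof}
Fix $(m,l_1,l_2)$. Let $P(\lambda)$ be the matrix sending the Cauchy data at $0$ of a solution of \eqref{E-ode4} to its Cauchy data at $2\pi$. It is entire in $\lambda$ and independent of $\alpha$. Put $D=P_{22}-P_{11}$. If $(1,t_+)$ and $(1,t_-)$ are eigenvectors of $P$ with distinct eigenvalues, these eigenvalues are $P_{11}+P_{12}t_\pm$. Taking their difference and their sum, we find
\begin{equation}\label{E-D}
P_{12}\ne0,\qquad P_{12}\,(t_++t_-)=D .
\end{equation}

We first show that $D\not\equiv0$. Let $\lambda<0$. Let $f_\pm$ be the positive solution of $f''=\rho(x)\,(V(\pm x)-\lambda)f$ which decreases to $0$ at $+\infty$ and satisfies $f_\pm(0)=1$. Then $f_+(x)$ and $f_-(-x)$ are the decaying and the growing Floquet solutions of \eqref{E-ode4}. So \eqref{E-D} applies with $t_\pm=\pm f_\pm'(0)$. Integrating the derivative of $f_+'f_--f_+f_-'$ gives
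\[
t_++t_-=-(l_1^2-l_2^2)\int_0^\infty\rho\,(b-\check b)\,f_+f_-\,dx .
\]
On $[0,2]$ we have $b-\check b=\varepsilon\beta$. The integral over $[0,2]$ is therefore at least $c_0f_+(2)f_-(2)$, with $c_0>0$ independent of $\lambda$. For $x\ge2$, comparison gives $f_\pm(x)\le f_\pm(2)\exp\big(-(|\lambda|\min\rho)^{1/2}(x-2)\big)$. The integral over $[2,\infty)$ is thus $O(|\lambda|^{-1/2})f_+(2)f_-(2)$. It follows that $D(\lambda)\neq0$ when $-\lambda$ is large.

Hence $D$ has countably many zeros. If $\re F'(0)=0$, then \eqref{E-D}, applied to $F$ and $\overline F$, gives $D(\lambda)=0$. Moreover $\operatorname{tr}P(\lambda)=2\cos(2\pi m\alpha)$. This leaves countably many values of $\alpha$ for each triple $(m,l_1,l_2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T-T4}}

Take $\varepsilon$ small, and then $\alpha$ small and irrational, as in Lemma~\ref{L-alpha}. Fix $m\ge1$ and $l_1>l_2\ge1$. Let $(\lambda,F_1)$ be a normalized solution of \eqref{E-ode4}--\eqref{E-bc4}, and let $t=F_1'(0)$.

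\step{1}
The function $F_2(x)=\overline{F_1(-x)}$ solves \eqref{E-ode4}--\eqref{E-bc4} with the same $\lambda$ and $m$, and with $l_1,l_2$ interchanged. Put
\[
Y_1=\cos(l_1z_1)\cos(l_2z_2),\qquad Y_2=\cos(l_2z_1)\cos(l_1z_2).
\]
For all complex numbers $c_1,c_2$, the function
\[
u=\re\big(\Psi\,e^{im(y+\alpha x)}\big),\qquad \Psi(x,z)=c_1F_1(x)Y_1(z)+c_2F_2(x)Y_2(z),
\]
satisfies $-\Delta_gu=\lambda u$.

On $[-1,1]$, both $F_1$ and $F_2$ solve $F''+(\mu Q-m^2)F=0$. Their Cauchy data at $0$ are $(1,t)$ and $(1,-\bar t)$, which are independent because $\re t\ne0$. Let $a=10^{-k}$, with $k$ so large that $\mu Q(a)>m^2$; this is possible by \eqref{E-mu}. Choose $c_1,c_2$ such that $G=c_1F_1+c_2F_2$ solves \eqref{E-G}. As $k\to\infty$,
\[
c_1\to\frac{\bar t+i\kappa_0}{2\re t},\qquad c_2\to\frac{t-i\kappa_0}{2\re t},\qquad\text{where }\kappa_0=(\mu-m^2)^{1/2}.
\]
Both limits have real part $\frac12$. We can therefore fix $k$ such that
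\begin{equation}\label{E-sign}
\re\big(c_1F_1(a)\big)>0,\qquad \re\big(c_2F_2(a)\big)>0 .
\end{equation}

\step{2}
Near $z=0$ we have $1-Y_p\ge|z|^2/4$ for $p=1,2$, and
\[
|\Psi|^2=|G|^2-2\sum_{p=1}^2\re\big(\overline G\,c_pF_p\big)(1-Y_p)+O(|z|^4).
\]
By \eqref{E-sign}, and since $G(a)=1$, there exist $\eta,c'>0$ such that
\[
|\Psi(x,z)|^2\le|G(x)|^2-c'|z|^2\qquad\text{for }|x-a|\le\eta,\ |z|\le\eta .
\]
For large $j\equiv1\bmod4$, let
\[
K_j=[x_{j+1},x_{j-1}]\times\T^1\times\{|z|\le\eta\}.
\]
On the faces $x=x_{j\pm1}$ we have $|u|<1$ by Lemma~\ref{L-osc}. On the face $|z|=\eta$ we have $|u|<1$ because $|G(x)|\to1$ as $x\to a$. Finally $\max_yu(x_j,y,0)=|G(x_j)|>1$. So $u$ is wild.

\step{3}
The eight characters of $z$ with frequencies $(\pm l_1,\pm l_2)$ and $(\pm l_2,\pm l_1)$ are distinct. Each occurs in $\Psi$ with a nonzero coefficient. The translates of $u$ in $(y,z)$, which are all wild, therefore span the $16$-dimensional real space generated by the real and imaginary parts of the eight corresponding separated eigenfunctions. We choose a basis of this space among these translates.

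These spaces account for all the separated eigenfunctions, except those with $m\,l_1l_2(l_1^2-l_2^2)=0$. There are $O(\lambda)$ such triples with $m^2+l_1^2+l_2^2\le\lambda$. Since $V\ge0$, each of them gives $O(\lambda^{1/2})$ eigenvalues up to $\lambda$, uniformly. Hence $E(\lambda)=O(\lambda^{3/2})$. \qed

\section{Counterexamples on every closed manifold}\label{S-M}

\subsection{Result and general approach}

A \emph{flat tube} is an open set isometric to the quotient of the Euclidean cylinder $\R\times\{\xi\in\R^{d-1}:|\xi|<r_0\}$ by a map $(y,\xi)\mapsto(y+\ell,S\xi)$, where $\ell>0$ and $S\in O(d-1)$.

\begin{theorem}\label{T-M}
Let $(M,g_0)$ be a smooth closed connected Riemannian manifold of dimension $d\ge2$, and let $0<\gamma<1$.
\begin{enumerate}
\item Every $C^{1,\gamma}$-neighbourhood of $g_0$ contains a smooth metric $g$ for which infinitely many eigenvalues have a wild eigenfunction.
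\item If $(M,g_0)$ contains a flat tube, the same is true of every $C^\infty$-neighbourhood of $g_0$.
\end{enumerate}
In both cases, if $d=2$, then $g$ can be chosen conformal to $g_0$.
\end{theorem}

Subsection~\ref{SS-tube} reduces (1) to (2). The proof of (2) has three steps.
\begin{enumerate}
\item[(a)] In a thin shell inside the tube, we prescribe a wild approximate eigenfunction and read off the metric from it, as in \cite{BCH}. Its eigenvalue is $m^2+s$, where $s\in[0,1]$ is free.
\item[(b)] If $m^2+s$ is not too close to the spectrum of an auxiliary metric, a very small change of the metric inside the shell produces an exact wild eigenfunction.
\item[(c)] A contraction argument performs these changes in infinitely many shells at once. The parameters $s$ are chosen afterwards, by a measure estimate.
\end{enumerate}
Varying a parameter to move a spectrum away from a quasimode is a familiar idea, see for instance \cite{Has}. Small deformations of a fixed Morse eigenfunction are realized by changes of metric in \cite{ADLT}. In (b) we need bounds as $m\to\infty$, and we use explicit formulas instead.

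\subsection{Creating a flat tube}\label{SS-tube}

\begin{lemma}\label{L-tube}
Every $C^{1,\gamma}$-neighbourhood of $g_0$ contains a smooth metric with a flat tube, which is conformal to $g_0$ if $d=2$.
\end{lemma}

\begin{proof}
We show that, after a $C^\infty$-small conformal change of $g_0$, there are a simple closed geodesic $\Gamma$ and a flat tube metric $g_1$ near $\Gamma$, with axis $\Gamma$, such that $g_1-g_0$ and its first derivatives vanish on $\Gamma$.

Let $d=2$. The metric $g_0$ is conformal to a metric of constant curvature. Approximating the conformal factor, we may assume that $g_0$ is real analytic. There is a simple closed geodesic $\Gamma$: take a shortest noncontractible loop, or use \cite{Gra} if $M=\Ss^2$. It is an analytic curve. Let $K$ be the Gauss curvature. By the Cauchy--Kovalevskaya theorem, the equation $\Delta_{g_0}v=K$ has a solution near $\Gamma$ with $v=0$ and $dv=0$ on $\Gamma$. The metric $g_1=e^{2v}g_0$ is flat and has $\Gamma$ as a geodesic.

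Let $d\ge3$. By the Lyusternik--Fet theorem \cite{Kli}, there is a prime closed geodesic. We make it simple as follows, compare \cite{Rad}. It has finitely many multiple points. Replace short arcs through these points by nearby, pairwise disjoint geodesic arcs. Reconnect them to the rest of the curve near fixed arcs which contain no multiple point. This gives an embedded closed curve $\Gamma$ whose curvature vector $k$ is $C^\infty$-small and supported near the connecting arcs. Choose a $C^\infty$-small function $v$ with $v=0$ and $\nabla v=k$ along $\Gamma$. Then $\Gamma$ is a geodesic of $e^{2v}g_0$, which we rename $g_0$. Let $g_1$ be the Euclidean metric in Fermi coordinates along $\Gamma$; the matrix $S$ comes from the normal holonomy.

In both cases, the metric $g_0+\chi\big(\dist(\cdot,\Gamma)/\tau\big)(g_1-g_0)$ has a flat tube for small $\tau>0$. It differs from $g_0$ by $O(\tau)$ in $C^1$ and by $O(1)$ in $C^2$, hence by $O(\tau^{1-\gamma})$ in $C^{1,\gamma}$.
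\end{proof}

\subsection{The construction in one shell}

From now on, $g_0$ has a flat tube. Put $r=|\xi|$. For a positive function $Q(r)$, define on $\{0<r<r_0\}$ the metric
\[
g_Q=g_0+(Q(r)-1)(dr^2+dy^2).
\]
It equals $Qg_0$ if $d=2$. On functions of $(r,y)$,
\begin{equation}\label{E-lap}
\Delta_{g_Q}=Q^{-1}(\cL+\partial_y^2),\qquad \cL=J^{-1}\partial_r\,J\,\partial_r,\qquad J=r^{d-2}.
\end{equation}
A \emph{shell} is a set $A=\{|r-r_*|\le6\delta\}$ with $r_*+6\delta<r_0$ and $0<\delta\le\min(\delta_0,r_*/12)$. The small constant $\delta_0$ depends only on $d$, and is fixed in the proof below.

Let $\|\cdot\|$ be the supremum of the operator norm with respect to $g_0$. We use $C^k$ norms which increase with $k$ and dominate $\|\cdot\|$. Let $\cG$ be the complete metric space of measurable metrics $g$ with $\|g-g_0\|\le\frac12$. The Laplacian of such a metric is defined by its quadratic form. The min-max principle gives, for $g,g'\in\cG$,
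\begin{equation}\label{E-minmax}
|\lambda_k(g)-\lambda_k(g')|\le C\,\|g-g'\|\,\lambda_k(g).
\end{equation}
Here and below, $C$ denotes constants which depend \emph{only on $d$}.

\begin{proposition}\label{P-shell}
There exists $C_0$, depending only on $d$, with the following property. Fix a shell $A$, an integer $k\ge0$, and $0<\eta\le\frac12$. For all sufficiently large $m\in\frac{2\pi}{\ell}\N$, there are smooth symmetric $2$-tensors $h^0$ and $h(s,g)$, for $(s,g)\in[0,1]\times\cG$, which are supported in $A$, are pointwise multiples of $g_0$ if $d=2$, and satisfy the following.
\begin{enumerate}
\item $\|h^0\|_{C^k}\le\eta$ and $\|h(s,g)\|_{C^k}\le\eta$.
\item $\|h(s,g)-h(s',g')\|\le C_0\,m^{-2}|s-s'|+\eta\,\|g-g'\|$.
\item Let $\hat g$ be the metric equal to $g_0+h^0$ on $A$ and to $g$ off $A$. Suppose that $g$ is smooth, that $g=g_0+h(s,g)$ on $A$, and that
\begin{equation}\label{E-nonres}
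\dist(m^2+s,\spec\hat g)\ge m^{-d-1}.
\end{equation}
Then $g$ has a wild eigenfunction with eigenvalue $m^2+s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $x=r-r_*$ and $\lambda=m^2+s$. Constants in $O(\cdot)$ may depend on $g_0$, on $A$ and on the number of derivatives, but not on $m$, $s$ or $g$. Fix, once and for all, the following smooth functions on $\R$:
\begin{itemize}
\item $f$, with $\frac12\le f\le2$, such that $f=1+\omega$ on $[-1,1]$, $f'(t)\neq0$ for $2\le|t|\le3$, and $f(t)=1$ for $|t|\ge4$;
\item $\varphi$, nondecreasing in $|t|$, equal to $0$ for $|t|\le4$ and to $1$ for $|t|\ge5$;
\item for $i=1,2,5$, a cutoff $0\le\chi_i\le1$, equal to $1$ near $[-i,i]$ and supported in $(-i-1,i+1)$.
\end{itemize}
The cutoffs are always evaluated at $x/\delta$, and extended by $0$ outside $A$.

\step{1} \emph{The approximate eigenfunction.} Define
\[
F(x)=f(x/\delta)\,e^{-\sqrt m\,\varphi(x/\delta)},\qquad Q_0=1-\frac{\cL F}{m^2F},\qquad h^0=g_{Q_0}-g_0 .
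\]
The function $Q_0-1$ vanishes for $|x|\ge5\delta$. It is $O(m^{-1})$, together with all its derivatives.

On each of the two intervals $\delta\le\pm x\le6\delta$, let $G_s$ solve
\begin{equation}\label{E-Gs}
(JF^2G_s')'=-s\,Q_0JF^2G_s,\qquad G_s(\pm6\delta)=1,\quad G_s'(\pm6\delta)=0 .
\end{equation}
This equation says that $\cL(FG_s)+(\lambda Q_0-m^2)FG_s=0$. For $x>0$,
\[
G_s'(x)=s\int_x^{6\delta}Q_0(t)\,\frac{J(t)F(t)^2}{J(x)F(x)^2}\;G_s(t)\,dt .
\]
For large $m$ the kernel is bounded by $C$, because $F(t)\le4F(x)$ and $J(t)\le3^{d-2}J(x)$. The case $x<0$ is similar. Integrating once more, we get $G_s=(1+s\cK)^{-1}1$, where the operator $\cK$ does not depend on $s$ and has norm at most $C\delta^2$ on bounded functions. For $\delta_0$ small, it follows that
\begin{equation}\label{E-Gest}
G_0=1,\qquad|G_s-1|\le\tfrac13,\qquad|\partial_sG_s|\le C\delta^2,\qquad|\partial_sG_s'|\le C\delta .
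\end{equation}
For $|x|\le4\delta$, the function $F$ does not depend on $m$, and $|(\log JF^2)'|\le C/\delta$. So \eqref{E-Gs} gives $|\partial_sG_s''|\le C$ for $\delta\le|x|\le4\delta$. It also shows that all the $x$-derivatives of $G_s$ and $\partial_sG_s$ are $O(1)$ there.

Now put
\[
H_s=\chi_1+(1-\chi_1)G_s,\qquad F_s=FH_s,\qquad Q_s=\frac1\lambda\Big(m^2-\frac{\cL F_s}{F_s}\Big).
\]
Then $Q_s=Q_0$ for $|x|\ge2\delta$. For $|x|\le2\delta$, we have $Q_s-1=O(m^{-2})$ with all derivatives, and
\[
\frac{\cL F_s}{F_s}=\frac{\cL F}{F}+\frac{H_s''+(\log JF^2)'H_s'}{H_s}.
\]
By the preceding bounds, the $s$-derivative of the last term is at most $C$ in absolute value. Hence, for large $m$,
\begin{equation}\label{E-Qs}
|\partial_sQ_s|\le C\,m^{-2}.
\end{equation}

Let $\Phi=\chi_5\,F_s(x)\cos(my)$. By \eqref{E-lap}, the error $e=(\Delta_{g_{Q_s}}+\lambda)\Phi$ is supported in $\{5\delta\le|x|\le6\delta\}$. On this set $Q_s=1$ and $F_s=\exp(-\sqrt m)\,G_s$. Thus $e$ and $\partial_se$ are $O(\exp(-\sqrt m))$.

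Finally, let $Z=\{2\delta\le|x|\le3\delta\}$. On $Z$ we have $|F'/F|\ge1/(C\delta)$ and $|G_s'/G_s|\le C\delta$. If $\delta_0$ is small enough, both $F_s$ and $|F_s'|$ are bounded below on $Z$. So there is $c_1>0$, independent of $m$ and $s$, such that
\begin{equation}\label{E-grad}
|\nabla\Phi|\ge c_1\quad\text{on }Z .
\end{equation}

\step{2} \emph{Moving the error into $Z$.} We say that a family depending on $(s,g)$ is \emph{negligible} in some norm if both this norm and the Lipschitz constant in $(s,g)$ are $O(m^{-N})$ for every $N$.

Let $\sigma=\dist(\lambda,\spec\hat g)$. Fix a Lipschitz function $\vartheta$, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Define
\[
w=-\vartheta(m^{d+1}\sigma)\,(\Delta_{\hat g}+\lambda)^{-1}e,
\]
with $w=0$ when the first factor vanishes.

We claim that $w$ is negligible in $H^1(M)$. Only the eigenvalues up to $2\lambda$ enter in $\sigma$, so $\sigma$ has Lipschitz constant $O(m^2)$ by \eqref{E-minmax}. The form $\int(|dv|_{\hat g}^2-\lambda v^2)\,d\mathrm{vol}_{\hat g}$ defines an operator $B:H^1\to H^{-1}$, which also has Lipschitz constant $O(m^2)$ in $(s,g)$. When $\sigma\ge\frac12m^{-d-1}$, the spectral theorem gives $\|B^{-1}\|=O(m^{d+3})$. Now compare two values of $(s,g)$. If $\vartheta$ vanishes at one of them, use the Lipschitz bound for $\sigma$. Otherwise, use also the identity $B^{-1}-B'^{-1}=B^{-1}(B'-B)B'^{-1}$. In both cases only a power of $m$ is lost, and $e$ is negligible in $L^2$. This proves the claim.

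On $\{|x|<4\delta\}$, we have $(\Delta_{g_{Q_0}}+\lambda)w=0$, and $Q_0$ is $O(1)$ with all its derivatives. Interior elliptic estimates, applied to $w$ and to differences of two such functions, again lose only powers of $m$. So $w$ is negligible in $C^j(Z)$ for every $j$.

Put $U=\Phi+(1-\chi_2)w$. On $Z$, let $\Delta$, $\nabla$ and $|\cdot|$ refer to $g_{Q_s}=g_{Q_0}$. There,
\[
(\Delta+\lambda)U=R:=-2\langle\nabla\chi_2,\nabla w\rangle-w\,\Delta\chi_2 .
\]
The function $R$ is supported in the interior of $Z$, and is negligible in every $C^j$.

\step{3} \emph{Absorbing the error in the metric.} By \eqref{E-grad}, $|\nabla U|\ge c_1/2$ on $Z$ for large $m$. We first make the error divisible by the function. Set
\[
\zeta=-\frac{R}{2|\nabla U|^2}\ \text{ on }Z,\qquad \zeta=0\ \text{ off }Z,\qquad u=U+\zeta U^2 .
\]
On $Z$ we find
\[
(\Delta+\lambda)u=R+2\zeta|\nabla U|^2+UT=UT,
\]
where $T=2\zeta\Delta U+4\langle\nabla\zeta,\nabla U\rangle+U\Delta\zeta+\lambda\zeta U$. In other words,
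\[
\Delta u+\lambda\,p\,u=0\ \text{ on }Z,\qquad p=1-\frac{T}{\lambda(1+\zeta U)} .
\]
The $C^j(Z)$ norms of $\Phi$ and $\partial_s\Phi$ grow polynomially in $m$. Hence $\zeta$, $u-\Phi$ and $p-1$ are negligible in every $C^j(Z)$. In particular $|du|\ge c_1/2$ on $Z$. Also, $p-1$ is supported in the interior of $Z$.

Define $\tilde g=g_{Q_s}$ on $A\setminus Z$, and
\[
\tilde g=p^{\frac1{d-1}}\,g_{Q_s}+\big(p-p^{\frac1{d-1}}\big)\,\frac{du\otimes du}{|du|^2}\quad\text{on }Z .
\]
For $d=2$ this is $p\,g_{Q_s}$. This change multiplies the volume density by $p$, and the gradient of $u$ by $p^{-1}$. Therefore
\begin{equation}\label{E-exact}
\Delta_{\tilde g}u=p^{-1}\Delta u=-\lambda u\quad\text{on }Z .
\end{equation}
Let $h(s,g)=\tilde g-g_0$ on $A$, extended by $0$. The tensor $\tilde g-g_{Q_s}$ is negligible in every $C^j$. Assertions (1) and (2) now follow from the bounds on $Q_s-1$ and from \eqref{E-Qs}.

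\step{4} \emph{Proof of Assertion (3).} By \eqref{E-nonres}, we have $(\Delta_{\hat g}+\lambda)w=-e$. Near $\{|x|\le2\delta\}$, we have $u=\Phi$ and $g=g_{Q_s}$. Near the complement of $\{|x|<3\delta\}$ in $M$, we have $u=\Phi+w$ and $g=\hat g$. In both regions $(\Delta_g+\lambda)u=0$, and \eqref{E-exact} covers $Z$. So $u$ is an eigenfunction of $g$.

For $|x|\le\delta$, we have $u=\big(1+\omega(x/\delta)\big)\cos(my)$. Choose $t_j\in(2^{-j},2^{1-j})$ with $(-1)^j\omega(t_j)>0$. The sets $K_j=\{\delta t_{j+1}\le x\le\delta t_{j-1}\}$, for $j\equiv0\bmod4$, show that $u$ is wild, with $c=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{T-M}}

By Lemma~\ref{L-tube}, it suffices to prove Assertion~(2). Fix an integer $k_0$ and $0<\eta\le\frac12$. Take the pairwise disjoint shells $A_n$, $n\ge1$, with $r_*=4^{-n}r_0$ and $\delta=\min(\delta_0,r_*/12)$. Apply Proposition~\ref{P-shell} to $A_n$, with $k_0+n$ and $2^{-n}\eta$ in place of $k$ and $\eta$. We obtain maps $h_n$ and frequencies $m_n$. Each $m_n$ can be taken as large as we like, and we assume that $m_n\to\infty$.

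\step{1}
Let $s=(s_n)_{n\ge1}$ be a sequence in $[0,1]$. The map
\[
g\longmapsto g_0+\sum_nh_n(s_n,g)
\]
sends $\cG$ to itself and has Lipschitz constant at most $\eta$. Let $g^s$ be its fixed point. The series converges in every $C^k$. So $g^s$ is smooth, $\|g^s-g_0\|_{C^{k_0}}\le\eta$, and $g^s$ is conformal to $g_0$ if $d=2$. Since the shells are disjoint, Proposition~\ref{P-shell}(2) gives
\begin{equation}\label{E-lip}
\|g^s-g^{s'}\|\le2C_0\sup_n m_n^{-2}|s_n-s_n'| .
\end{equation}
In particular, $s\mapsto g^s$ is continuous for the product topology.

Let $\hat g^s_n$ be the auxiliary metric associated with $g^s$ and $A_n$, and let
\[
\mathcal B_n=\big\{s:\ \dist(m_n^2+s_n,\spec\hat g^s_n)<m_n^{-d-1}\big\}.
\]
This set is open. By Proposition~\ref{P-shell}(3), it remains to find a sequence $s$ which lies in no $\mathcal B_n$.

\step{2}
Fix $n$, and let $s$ and $s'$ differ only in the $n$-th coordinate. The metrics $\hat g_n^s$ and $\hat g_n^{s'}$ differ only on the shells $A_j$ with $j\neq n$. There, the difference is $h_j(s_j,g^s)-h_j(s_j,g^{s'})$. By Proposition~\ref{P-shell}(2) and \eqref{E-lip},
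\begin{equation}\label{E-slow}
\|\hat g_n^s-\hat g_n^{s'}\|\le2C_0\,\eta\,m_n^{-2}\,|s_n-s_n'| .
\end{equation}

Call an index $k$ \emph{relevant} if $\lambda_k(g)\le2m_n^2$ for some $g\in\cG$. Only relevant indices matter in the definition of $\mathcal B_n$. By \eqref{E-minmax}, they satisfy $\lambda_k(g)\le Cm_n^2$ for all $g\in\cG$. By Weyl's law for $g_0$, there are at most $C_1m_n^d$ of them, where $C_1$ depends only on $(M,g_0)$. For a relevant $k$, \eqref{E-minmax} and \eqref{E-slow} give
\[
|\lambda_k(\hat g_n^s)-\lambda_k(\hat g_n^{s'})|\le C\eta\,|s_n-s_n'|\le\tfrac12|s_n-s_n'|,
\]
provided that $\eta$ was chosen small in terms of $d$ alone.

The function $s_n\mapsto m_n^2+s_n-\lambda_k(\hat g_n^s)$ therefore increases at rate at least $\frac12$. Its absolute value is less than $m_n^{-d-1}$ on a set of length at most $4m_n^{-d-1}$. By Fubini's theorem, the product Lebesgue measure of $\mathcal B_n$ is at most $4C_1/m_n$.

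Choose the frequencies so that $\sum_n4C_1/m_n<1$. Then some $s$ lies outside all the sets $\mathcal B_n$. For every $n$, the metric $g^s$ has a wild eigenfunction with eigenvalue $m_n^2+s_n$. Since $k_0$ is arbitrary and $\eta$ is arbitrarily small, the theorem is proved. \qed

\section{Final comments}\label{S-fin}

Density one is the largest possible proportion in Theorem~\ref{T-T4}. In Theorem~\ref{T-M}, density cannot be replaced by $C^\infty$-genericity, because of \cite{Uhl,ADLT}. Two stronger statements are not settled here.

First, we do not know whether some smooth metric has a wild eigenfunction for \emph{every} nonzero eigenvalue, or whether density one can be reached in dimensions $2$ and $3$. In Sections~\ref{S-T2} and \ref{S-T4}, the eigenfunctions which depend only on $x$ are never wild.

Second, we do not know whether Theorem~\ref{T-M}(1) holds in the $C^\infty$ topology. The only loss of regularity in the proof comes from Lemma~\ref{L-tube}, which changes the curvature by a bounded amount that need not be small. For a single eigenfunction on the round sphere, this loss can be avoided. Let $z$ be the height and $\phi\in[-\pi,\pi]$ the longitude, and put
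\[
u=1-3z^2+\varepsilon\,\chi(8z)\,\omega(\phi).
\]
For small $\varepsilon>0$, this function is wild. It is an eigenfunction of $Qg_0$ with eigenvalue $6$, where $Q=-\Delta_{g_0}u/(6u)$ for $|z|\le\frac14$ and $Q=1$ elsewhere. The factor $Q$ tends to $1$ in $C^\infty$ as $\varepsilon\to0$.

\end{document}
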